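\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Real}{Re}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Dilations and Gromov hyperbolicity]{Dilations and Gromov hyperbolicity of the Kobayashi metric on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zimmer's theorem that a smoothly bounded convex domain has Gromov hyperbolic Kobayashi distance exactly when its D'Angelo type is finite. Both implications come from the dilations of the domain towards an interior point. Hyperbolicity is equivalent to a uniform bound for these maps, and finite type makes them contract the Kobayashi metric at an exponential rate.
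\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

In this paper we give an elementary proof of the following theorem of Zimmer, which settled a conjecture of Gaussier and Seshadri~\cite{GS} and the convex case of a question of Balogh and Bonk~\cite{BB}. We write $K_\Omega$ for the Kobayashi metric of a domain $\Omega$ and $d_\Omega$ for the Kobayashi distance.

\begin{theorem}[{\cite[Theorem 1.1]{Z16}}]\label{thm:main}
For a bounded convex domain $\Omega\subset\Cb^d$ with $C^\infty$ boundary, the following are equivalent:
\begin{enumerate}
\item $(\Omega,d_\Omega)$ is Gromov hyperbolic,
\item $\partial\Omega$ has finite D'Angelo type.
\end{enumerate}
\end{theorem}

The same estimates recover Zimmer's description of the Gromov boundary $\Omega(\infty)$.

\begin{proposition}[{\cite[Proposition 1.2]{Z16}}]\label{prop:main}
When these conditions hold, there is a homeomorphism $\Omega\cup\Omega(\infty)\to\overline\Omega$ which is the identity on $\Omega$.
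\end{proposition}

Throughout the paper $\Omega$ is a bounded convex domain with $C^\infty$ boundary, translated so that $0\in\Omega$. Our main tool is the family of linear maps
\[
\pi_s z=(1-e^{-2s})z,\qquad s\geq0,
\]
each of which sends $\Omega$ into itself. We compare them with the Gromov product based at the origin,
\[
(x|y)=\tfrac12\big(d_\Omega(0,x)+d_\Omega(0,y)-d_\Omega(x,y)\big).
\]

\begin{theorem}\label{thm:criterion}
The space $(\Omega,d_\Omega)$ is Gromov hyperbolic if and only if there is $M>0$ such that
\[
d_\Omega(\pi_sx,\pi_sy)\leq M\quad\text{whenever } x,y\in\Omega \text{ and } 0\leq s\leq(x|y).
\]
\end{theorem}

\begin{remark}
In a tree, the geodesics from the root to $x$ and to $y$ agree until time $(x|y)$. Here $\pi_sx$ stands in for the point at time $s$ on a geodesic from $0$ to $x$. Its advantage over that point is that it depends linearly on $x$.
\end{remark}

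Applied to two points of an affine disk, Theorem~\ref{thm:criterion} shows that such disks shrink at a polynomial rate near $\partial\Omega$. This gives the necessary condition:

\begin{theorem}\label{thm:nec}
If $(\Omega,d_\Omega)$ is Gromov hyperbolic, then the D'Angelo type of $\partial\Omega$ is bounded.
\end{theorem}

Our sufficient condition is proved by integrating along a single curve:

\begin{theorem}\label{thm:suff}
Assume there are $C,\alpha>0$ such that
\begin{equation}\label{eq:contract}
K_\Omega(\pi_sx;\pi_sv)\leq Ce^{-\alpha(d_\Omega(0,x)-s)}K_\Omega(x;v)
\end{equation}
for all $x\in\Omega$, $v\in\Cb^d$ and $s\geq0$. Then for all $x,y\in\Omega$ and $s\geq0$,
\begin{equation}\label{eq:integrated}
d_\Omega(\pi_sx,\pi_sy)\leq\frac{2C}{\alpha}\,e^{-\alpha((x|y)-s)}.
\end{equation}
In particular, $(\Omega,d_\Omega)$ is Gromov hyperbolic.
\end{theorem}

Finally, Taylor's formula on complex lines gives:

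\begin{proposition}\label{prop:finite}
If $\partial\Omega$ has finite D'Angelo type, then \eqref{eq:contract} holds for some $C,\alpha>0$.
\end{proposition}

\subsection{Relation to earlier proofs}

The original proof~\cite{Z16} rescales $\Omega$ by affine maps and studies geodesics in the limit domains. H.~Wang~\cite{W} obtained (2)$\Rightarrow$(1) by estimating $d_\Omega$ in terms of McNeal's polydisks and pseudodistance~\cite{M94}. Lou, Qiao, Wang and Zhong~\cite{LQWZ} proved a local estimate of this kind with constants depending only on the type.

The closest work to ours is that of T.~Wang and Zimmer~\cite{WZ}. They discovered that hyperbolicity of a convex domain is governed by the growth of affine disks along rays from an interior point, and \eqref{eq:contract} is a form of their expanding property. They pass to a collar of the boundary, show that the radial and tangential directions are uniformly transverse for the metric, prove a linear isoperimetric inequality, and conclude by quasi-isometry invariance. For the converse they build non-slim triangles using quasi-geodesics. Guo and H.~Wang~\cite{GW} recently replaced the isoperimetric inequality by the theorem of Bonk, Heinonen and Koskela~\cite{BHK} that uniform spaces are hyperbolic in their quasihyperbolic metric. They keep the collar estimates of~\cite{WZ}, and push curves inward to a level of the collar. Sarkar~\cite{S} used the method of~\cite{WZ} to extend Theorem~\ref{thm:main} to $\Cb$-convex domains.

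Our simplification is to move points by the holomorphic maps $\pi_s$ rather than by projections in a collar. Then tangent vectors never have to be decomposed, and Gromov's inequality can be checked for $d_\Omega$ itself. We need no rescaling, extremal bases, isoperimetric inequalities or uniform spaces, and neither the stability of quasi-geodesics nor quasi-isometry invariance. We also do not need the equality of line type and D'Angelo type~\cite{M92,BS}. The only fact about hyperbolic spaces used for Theorem~\ref{thm:main} is the equivalence of the usual definitions. Several of the individual estimates below are known, and we credit them where they are proved. The results of~\cite{Z16,WZ} on non-smooth or locally convexifiable domains are not treated here.

\section{Preliminaries}

\subsection{Notation}

Let $\Delta\subset\Cb$ be the unit disk, let $x+\Delta v=\{x+\zeta v:\zeta\in\Delta\}$, and let $\abs{\cdot}$ denote the Euclidean norm. Define
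\[
\mu(z)=\inf\{t>0:z\in t\Omega\}\qquad\text{and}\qquad\rho=1-\mu .
\]
The function $\mu$ is convex, Lipschitz and positively homogeneous, and $\Omega=\{\mu<1\}$. Rays from $0$ cross $\partial\Omega$ transversally, so by the implicit function theorem $\mu$ is $C^\infty$ away from $0$, and $-\rho$ is a defining function near $\partial\Omega$. Each $x\in\Omega$ equals $(1-\rho(x))\xi$ for some $\xi\in\partial\Omega$, and
\begin{equation}\label{eq:depth}
e^{-2s}\leq\rho(\pi_sx)\leq e^{-2s}+\rho(x).
\end{equation}

\subsection{The Kobayashi metric}

By definition, $K_\Omega(x;v)$ is the infimum of $\abs{a}$ over all $a\in\Cb$ and holomorphic $f:\Delta\to\Omega$ with $f(0)=x$ and $af'(0)=v$. The distance $d_\Omega(x,y)$ is the infimum of the $K_\Omega$-lengths of smooth curves from $x$ to $y$. Holomorphic maps increase neither quantity. We have $d_\Delta(0,t)=\frac12\log\frac{1+t}{1-t}$ for $0\leq t<1$, and the metric of the right half-plane at $w$ is $\abs{dw}/(2\Real w)$.

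The next estimates are standard consequences of convexity (see for instance \cite{A,G}).

\begin{lemma}\label{lem:convex}
Let $x,y\in\Omega$ and $v\in\Cb^d$.
\begin{enumerate}
\item $\rho(x)\geq e^{-2d_\Omega(0,x)}$.
\item If $0<t\leq e^{-2d_\Omega(x,y)}$, then $y+t(y-x)\in\Omega$.
\item If $K_\Omega(x;v)\leq1/2$, then $x+\Delta v\subset\Omega$. Consequently $\abs{v}\leq\diam(\Omega)K_\Omega(x;v)$ for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A real affine function $u$ which is positive on $\Omega$ is the real part of a holomorphic map into the right half-plane. Hence $\abs{du(v)}\leq2u(x)K_\Omega(x;v)$, and by integration $u(y)\geq e^{-2d_\Omega(x,y)}u(x)$.

For (1), write $x=(1-\rho(x))\xi$ and take $u$ with $u(\xi)=0$ and $u(0)=1$, so that $u(x)=\rho(x)$. For (2) and (3), a point lies in $\Omega$ provided every such $u$ is positive at it. Now $u(y+t(y-x))>u(y)-tu(x)\geq0$ in case (2), and $u(x+\zeta v)\geq(1-\abs\zeta)u(x)>0$ in case (3). The last assertion follows by homogeneity in $v$.
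\end{proof}

\subsection{Finite type}

Let $\nu$ denote the order of vanishing at $0\in\Cb$. The \emph{D'Angelo type} of $\partial\Omega$ at $\xi$ is the supremum of $\nu(\rho\circ\varphi)/\nu(\varphi-\xi)$ over all non-constant holomorphic germs $\varphi:(\Cb,0)\to(\Cb^d,\xi)$. The boundary has \emph{finite type} if this is finite at every $\xi$.

\subsection{Gromov hyperbolicity}

By Lemma~\ref{lem:convex}(1) the length space $(\Omega,d_\Omega)$ is proper, and hence geodesic. It is therefore Gromov hyperbolic, in the sense of thin triangles, if and only if there is $\delta\geq0$ with
\begin{equation}\label{eq:gromov}
(x|z)\geq\min\{(x|y),(y|z)\}-\delta\quad\text{for all }x,y,z\in\Omega.
\end{equation}
It suffices to use one base point here; see~\cite[III.H.1.20--1.22]{BH}. The triangle inequality gives
\begin{equation}\label{eq:trivial}
\max\{0,\,d_\Omega(0,x)-d_\Omega(x,y)\}\leq(x|y)\leq\min\{d_\Omega(0,x),d_\Omega(0,y)\}.
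\end{equation}

\section{Dilations and the Gromov product}

In this section we prove Theorem~\ref{thm:criterion}. The first lemma is a special case of a well known upper bound for $d_\Omega$ (compare~\cite{FR}).

\begin{lemma}\label{lem:ray}
There is $C_0>0$ such that for all $\xi\in\partial\Omega$ and $0<a\leq b\leq1$,
\[
d_\Omega\big((1-a)\xi,(1-b)\xi\big)\leq\tfrac12\log(b/a)+C_0.
\]
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is smooth and compact, $\xi$ lies on the boundary of a Euclidean ball in $\Omega$ whose radius does not depend on $\xi$. The center $p$ of this ball stays in a compact subset of $\Omega$, so $d_\Omega(0,p)\leq D$ with $D$ independent of $\xi$.

For $0<t\leq1$ the map $z\mapsto\xi+t(z-\xi)$ sends $\Omega$ into itself. It takes $0$ to $(1-t)\xi$ and $p$ to $p_t=p+(1-t)(\xi-p)$, so $d_\Omega((1-t)\xi,p_t)\leq D$. Since $p+\Delta(\xi-p)\subset\Omega$,
\[
d_\Omega(p_a,p_b)\leq d_\Delta(1-a,1-b)=\frac12\log\frac{b(2-a)}{a(2-b)}\leq\frac12\log\frac{2b}{a}.
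\]
So we can take $C_0=2D+\frac12\log2$.
\end{proof}

Taking $a=\rho(x)$ and $b=1$, and recalling Lemma~\ref{lem:convex}(1), we get
\begin{equation}\label{eq:height}
e^{-2d_\Omega(0,x)}\leq\rho(x)\leq e^{2C_0}e^{-2d_\Omega(0,x)}\quad\text{for all }x\in\Omega.
\end{equation}

\begin{lemma}\label{lem:project}
There is $C_1>0$ such that if $x\in\Omega$ and $0\leq s\leq d_\Omega(0,x)$, then
\[
d_\Omega(0,\pi_sx)\leq s+C_1\quad\text{and}\quad d_\Omega(x,\pi_sx)\leq d_\Omega(0,x)-s+C_1.
\]
\end{lemma}

\begin{proof}
Put $a=\rho(x)$ and $b=\rho(\pi_sx)\geq a$. By \eqref{eq:depth} and \eqref{eq:height},
\[
a\geq e^{-2d_\Omega(0,x)}\quad\text{and}\quad e^{-2s}\leq b\leq(1+e^{2C_0})e^{-2s}.
\]
Apply Lemma~\ref{lem:ray} to the pairs $(b,1)$ and $(a,b)$.
\end{proof}

Going from $x$ to $z$ by way of $\pi_sx$ and $\pi_sz$, we deduce that
\begin{equation}\label{eq:lower}
(x|z)\geq s-C_1-\tfrac12d_\Omega(\pi_sx,\pi_sz)\quad\text{if }0\leq s\leq\min\{d_\Omega(0,x),d_\Omega(0,z)\}.
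\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose $M$ exists. Given $x,y,z\in\Omega$, let $s=\min\{(x|y),(y|z)\}$. Then
\[
d_\Omega(\pi_sx,\pi_sz)\leq d_\Omega(\pi_sx,\pi_sy)+d_\Omega(\pi_sy,\pi_sz)\leq2M.
\]
By \eqref{eq:trivial} we may apply \eqref{eq:lower}, which gives \eqref{eq:gromov} with $\delta=C_1+M$.

Conversely, assume \eqref{eq:gromov} and let $0\leq s\leq(x|y)$. By \eqref{eq:trivial} and Lemma~\ref{lem:project}, both $(x|\pi_sx)$ and $(y|\pi_sy)$ are at least $s-C_1$. Two applications of \eqref{eq:gromov} give $(\pi_sx|\pi_sy)\geq s-C_1-2\delta$. Hence
\[
d_\Omega(\pi_sx,\pi_sy)=d_\Omega(0,\pi_sx)+d_\Omega(0,\pi_sy)-2(\pi_sx|\pi_sy)\leq4C_1+4\delta. \qedhere
\]
\end{proof}

\section{A necessary condition}

In this section we prove Theorem~\ref{thm:nec}. The conclusion of the next lemma is Mercer's $m$-convexity~\cite{Me}. That it follows from hyperbolicity was first shown in~\cite[Corollary 7.2]{Z22}.

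\begin{lemma}\label{lem:mconvex}
If $(\Omega,d_\Omega)$ is Gromov hyperbolic, then there are $C,m>0$ such that $\abs v\leq C\rho(x)^{1/m}$ whenever $x+\Delta v\subset\Omega$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ let
\[
F(\epsilon)=\sup\{\abs v: x+\Delta v\subset\Omega\text{ for some $x$ with }\rho(x)\leq\epsilon\}\leq\diam\Omega.
\]
Let $M$ be given by Theorem~\ref{thm:criterion} and put $t=e^{-2M}$. Choose $\theta\in(0,1)$ and $\kappa>1$ with $(1+t)\theta=\kappa^2$, and set $A=(1+\theta)/(1-\theta)$. We claim that
\begin{equation}\label{eq:growth}
F((A+1)\epsilon)\geq\kappa F(\epsilon)\quad\text{for }0<\epsilon\leq\epsilon_0:=(1-\kappa^{-1})/A.
\end{equation}

Define $s>0$ by $e^{-2s}=A\epsilon$. Suppose $x+\Delta v\subset\Omega$ and $\rho(x)\leq\epsilon$. For $\zeta\in\Delta$ let $y=x+\theta\zeta v$. Then $d_\Omega(x,y)\leq d_\Delta(0,\theta)=\frac12\log A$, so by \eqref{eq:trivial} and \eqref{eq:height},
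\[
(x|y)\geq\tfrac12\log(1/\epsilon)-\tfrac12\log A=s.
\]
Thus $d_\Omega(\pi_sx,\pi_sy)\leq M$, and Lemma~\ref{lem:convex}(2) shows that $\Omega$ contains
\[
\pi_sy+t(\pi_sy-\pi_sx)=\pi_sx+(1-A\epsilon)\kappa^2\zeta v.
\]
Here $\zeta\in\Delta$ is arbitrary, $(1-A\epsilon)\kappa^2\geq\kappa$, and $\rho(\pi_sx)\leq(A+1)\epsilon$ by \eqref{eq:depth}. This proves \eqref{eq:growth}.

Now define $m$ by $\kappa^m=A+1$, and let $G(\epsilon)=\epsilon^{-1/m}F(\epsilon)$. The function $G$ is bounded on $[\epsilon_0,\infty)$, and \eqref{eq:growth} says that $G(\epsilon)\leq G((A+1)\epsilon)$ on $(0,\epsilon_0]$. So $G$ is bounded.
\end{proof}

We pass from affine disks to arbitrary holomorphic curves by a familiar argument (compare~\cite{S}).

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\varphi$ be a non-constant holomorphic germ with $\varphi(0)=\xi\in\partial\Omega$. Let $k=\nu(\varphi-\xi)$, and let $N\leq\nu(\rho\circ\varphi)$ be a positive integer. There is $B>0$ such that, for all small $r>0$, we have $\abs{\rho(\varphi(\zeta))}\leq Br^N$ when $\abs\zeta\leq2r$. By the homogeneity of $\mu$, the map
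\[
\psi(\zeta)=(1-Br^N)\,\varphi(r+r\zeta)
\]
sends $\Delta$ into $\Omega$, and $\rho(\psi(0))\leq2Br^N$. Since $K_\Omega(\psi(0);\psi'(0))\leq1$, Lemmas~\ref{lem:convex}(3) and~\ref{lem:mconvex} give
\[
\tfrac12\abs{\psi'(0)}\leq C(2Br^N)^{1/m}.
\]
As $r\to0$ the left side is comparable to $r\abs{\varphi'(r)}$, and so to $r^k$. Hence $N\leq mk$, and the type at $\xi$ is at most $m$.
\end{proof}

\section{A sufficient condition}

In this section we prove Theorem~\ref{thm:suff}. The integral that appears is the one used to bound uniformized distances by Gromov products in~\cite[Chapter 4]{BHK}. Estimating it from above does not require hyperbolicity.

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $\gamma:[0,1]\to\Omega$ be a smooth curve from $x$ to $y$. Let $\tau(t)=\int_0^tK_\Omega(\gamma;\gamma')$ and $\ell=\tau(1)$. By the triangle inequality,
\[
d_\Omega(0,\gamma(t))\geq\max\{d_\Omega(0,x)-\tau(t),\ d_\Omega(0,y)-\ell+\tau(t)\}=h+\abs{\tau(t)-\tau_0},
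\]
where
\[
h=\tfrac12\big(d_\Omega(0,x)+d_\Omega(0,y)-\ell\big)\quad\text{and}\quad\tau_0=\tfrac12\big(d_\Omega(0,x)-d_\Omega(0,y)+\ell\big).
\]
Using \eqref{eq:contract} to bound the length of $\pi_s\circ\gamma$, we find
\[
d_\Omega(\pi_sx,\pi_sy)\leq Ce^{-\alpha(h-s)}\int_0^1e^{-\alpha\abs{\tau(t)-\tau_0}}\tau'(t)\,dt\leq\frac{2C}{\alpha}e^{-\alpha(h-s)}.
\]
As $\ell$ decreases to $d_\Omega(x,y)$, the number $h$ tends to $(x|y)$. This proves \eqref{eq:integrated}, and Theorem~\ref{thm:criterion} applies with $M=2C/\alpha$.
\end{proof}

\section{Convex domains of finite type}

In this section we prove Proposition~\ref{prop:finite}. The comparison of a convex function of finite type with its Taylor polynomial, which underlies the next lemma, goes back to Bruna, Nagel and Wainger~\cite{BNW} and McNeal~\cite{M92,M94}.

\begin{lemma}\label{lem:taylor}
If $\partial\Omega$ has finite type, then there are $L\geq1$, $c_0\in(0,1/2]$ and $C_2\geq1/c_0$ with the following property. If $x\in\Omega$, $\rho(x)\leq c_0$ and $K_\Omega(x;v)\leq c_0$, then
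\[
\mu(x+\zeta v)\leq\mu(x)+C_2\,\rho(x)R^{L+1}\quad\text{for all }R\geq1\text{ and }\abs\zeta\leq R.
\]
\end{lemma}

\begin{proof}
For $x\neq0$ let $f(\zeta)=\mu(x+\zeta v)-\mu(x)$, and let $P=P^L_{x,v}$ be the Taylor polynomial of $f$ at $0$ of order $L$ in $\zeta,\overline\zeta$. Write $\norm P$ for the sum of the absolute values of its coefficients. The compact sets
\[
\{(\xi,v):\xi\in\partial\Omega,\ \abs v=1,\ P^L_{\xi,v}=0\}
\]
decrease with $L$. By finite type their intersection is empty, so one of them is empty. Fix such an $L$. From now on $\lesssim$ means $\leq$ up to a factor depending only on $\Omega$ and $L$.

By continuity, $\norm{P}$ has a positive lower bound when $\abs v=1$ and $x$ lies in a thin shell $\{0\leq\rho\leq c\}$, where $c\leq 1/2$. For $x$ in this shell and $\abs v\leq1$ we then have
\begin{equation}\label{eq:taylor}
\abs v^L\lesssim\norm P\qquad\text{and}\qquad\abs{f(\zeta)-P(\zeta)}\lesssim\abs{\zeta v}^{L+1}\quad\text{for all }\zeta\in\Cb.
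\end{equation}
The first inequality follows by rescaling $v$. The second is Taylor's theorem when $\abs{\zeta v}$ is below a fixed small threshold. Above that threshold it holds because $\abs{f(\zeta)}\lesssim\abs{\zeta v}$ and $\abs{P(\zeta)}\lesssim\abs{\zeta v}^L$.

Now let $\rho(x)\leq c_0$ and $K_\Omega(x;v)\leq c_0$, with $c_0\leq c$ small. By Lemma~\ref{lem:convex}(3), $x+\Delta v\subset\Omega$ and $\abs v\leq c_0\diam\Omega\leq1$. So $f\leq\rho(x)$ on $\Delta$. Convexity gives $f(\zeta)\geq-f(-\zeta)$, and hence $\abs f\leq\rho(x)$ on $\Delta$. All norms on the polynomials of degree at most $L$ are equivalent, so \eqref{eq:taylor} yields
\[
\norm P\lesssim\sup_\Delta\abs P\lesssim\rho(x)+\abs v^{L+1}\lesssim\rho(x)+c_0\norm P.
\]
For $c_0$ small enough the last term can be absorbed, and we get $\abs v^{L+1}\lesssim\norm P\lesssim\rho(x)$. Using \eqref{eq:taylor} once more, for $R\geq1$ and $\abs\zeta\leq R$ we have
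\[
\abs{f(\zeta)}\lesssim\norm PR^L+\abs v^{L+1}R^{L+1}\lesssim\rho(x)R^{L+1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By homogeneity we may assume $K_\Omega(x;v)=c_0$. Define $R>0$ by $C_2\rho(x)R^{L+1}=e^{-2s}$. We claim that
\[
K_\Omega(\pi_sx;\pi_sv)\leq1/R.
\]
If $R\leq1$, this holds because $\pi_s$ does not increase $K_\Omega$. If $R>1$, then $\rho(x)\leq1/C_2\leq c_0$, and for $\abs\zeta\leq R$ Lemma~\ref{lem:taylor} gives
\[
\mu(\pi_sx+\zeta\pi_sv)\leq(1-e^{-2s})(1+e^{-2s})<1.
\]
So $\pi_sx+\Delta(R\pi_sv)\subset\Omega$, and the claim follows. Finally, by \eqref{eq:height},
\[
1/R=\big(C_2\rho(x)e^{2s}\big)^{1/(L+1)}\leq\big(C_2e^{2C_0}\big)^{1/(L+1)}e^{-\frac{2}{L+1}(d_\Omega(0,x)-s)}.
\]
Thus \eqref{eq:contract} holds with $\alpha=2/(L+1)$.
\end{proof}

\section{The proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
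Theorem~\ref{thm:nec} gives (1)$\Rightarrow$(2). Proposition~\ref{prop:finite} and Theorem~\ref{thm:suff} give (2)$\Rightarrow$(1).
\end{proof}

For Proposition~\ref{prop:main} we use the description of the Gromov boundary by sequences~\cite[III.H.3]{BH}. A point of $\Omega(\infty)$ is a class of sequences $(x_n)$ with $(x_n|x_k)\to\infty$ as $n,k\to\infty$, where $(x_n)$ and $(y_n)$ are equivalent if $(x_n|y_k)\to\infty$. The Gromov product extends to $\Omega\cup\Omega(\infty)$ as the supremum of the lower limits along representing sequences. This space is compact and metrizable, and $p_n\to p\in\Omega(\infty)$ exactly when $(p_n|p)\to\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Lemma~\ref{lem:convex}(3) implies $\abs{x-y}\leq\diam(\Omega)\,d_\Omega(x,y)$. Combining this with \eqref{eq:integrated} for $s=1$, we obtain $C_3>0$ such that
\begin{equation}\label{eq:holder}
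\abs{x-y}\leq C_3e^{-\alpha(x|y)}\quad\text{for all }x,y\in\Omega.
\end{equation}
So a sequence representing a point $p\in\Omega(\infty)$ converges in $\Cb^d$, and its limit $\Phi(p)$ depends only on $p$. The limit lies in $\partial\Omega$ because $d_\Omega(0,x_n)\to\infty$.

Conversely, suppose $x_n$ and $y_n$ converge to $\xi\in\partial\Omega$. For fixed $s$, both $\pi_sx_n$ and $\pi_sy_n$ converge to $\pi_s\xi\in\Omega$, so \eqref{eq:lower} gives $\liminf_{n,k\to\infty}(x_n|y_k)\geq s-C_1$. As $s$ is arbitrary, $(x_n|y_k)\to\infty$. Hence $\Phi:\Omega(\infty)\to\partial\Omega$ is a bijection.

Extend $\Phi$ by the identity on $\Omega$. Passing to the limit in \eqref{eq:holder} gives $\abs{\Phi(p)-\Phi(q)}\leq C_3e^{-\alpha(p|q)}$ for all $p,q\in\Omega\cup\Omega(\infty)$. So $\Phi$ is a continuous bijection from a compact space onto $\overline\Omega$, and therefore a homeomorphism.
\end{proof}

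\end{document}
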